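# Fast Cover-Encodings of Fitness Landscapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cover-encodings remove the trapping local minima of a combinatorial optimization problem, but this does not bound the time that an adaptive walk needs. Here we determine the best achievable time up to a logarithmic factor, and we show that this factor cannot be removed. For every randomized search strategy that compares candidates with the best one found so far, we construct a cost-independent encoding of degree at most five without strict local minima. The adaptive walk on it is slower than the strategy by a factor at most logarithmic in the number of possible candidates. Conversely, every adaptive walk is such a strategy. With polynomial overhead, the construction also works for single bit flips from a uniformly random string. With an exact oracle, any problem on a set $X$ is solved in $O(\log^2|X|)$ expected steps. Without an oracle, one encoding that depends only on the number $m$ of edges yields a maximum matching of every graph in $O(m^3)$ expected steps. Neither bound can hold for all starting genotypes.

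## I. Introduction

A fitness landscape combines a cost function with a notion of neighborhood, and the progress of local search depends on both [1]. The problem dictates the cost function. The neighborhood can be chosen, in particular by searching among genotypes that encode the candidate solutions redundantly.

Redundancy can help or hinder. Neutral networks connect distant phenotypes in biological genotype-phenotype maps [2,3], and redundant encodings improve simple heuristics for number partitioning and other problems [4,5]. On the other hand, a large neutral network with few exits forms an entropic barrier [6].

Klemm, Mehta and Stadler [7] introduced *cover-encodings*, in which a genotype stands for a subset of the search space and an oracle supplies the least cost in that subset. They proved that every problem has such an encoding without strict local minima. Their evidence for efficient search, on maximum matching and maximum clique, was numerical. They also asked how accurately a heuristic must approximate the oracle. Their later work [8] studies coarse-graining and spin glasses, and expects a heuristic to leave some shallow traps.

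For the direct encoding of matchings, the rigorous results on exact optimization are negative. Simulated annealing [9] and the (1+1) evolutionary algorithm [10] do not find maximum matchings in polynomial expected time on all graphs.

Two other lines of work show that representations can be very powerful. Meyerson, Qiu and Miikkulainen [11] proved that, for suitable encodings and parents, a single point mutation can approximate any distribution of phenotypes. They obtained speed-ups on particular test problems. In the theory of evolvability, Feldman [12] and P. Valiant [13] simulate whole learning and optimization algorithms by mutation and selection. Their mutation operators are designed for the purpose and need not be reversible.

Here we keep the dynamics of [7]: the search space is an undirected graph, and a uniformly chosen neighbor is accepted unless it is worse. We show that the absence of traps can be combined with a search time that is optimal up to a logarithmic factor.

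## II. Speeding Up Search by Encoding

We ask for an encoding with three properties.

- (i) Neighborhoods are small.
- (ii) Every genotype has a non-increasing path to a global optimum.
- (iii) The adaptive walk reaches an optimum about as quickly as any method with access to the same information.

The encodings of [7] provide (i) and (ii). Property (iii) is of interest only if the encoding does not know the instance, since otherwise the answer could be built into it. Our genotype spaces and maps are therefore fixed before the cost function is chosen.

An adaptive walk learns only whether a proposal is at least as good as its current state. Our benchmark is thus a strategy that receives the same answers but has unlimited memory and may propose anything. This is the (1+1) elitist black-box model of Doerr and Lengler [14] with the memory restriction lifted.

Following Feldman [12], we let the genotype record the answers received so far. Two obstacles then arise. Neutral moves are reversible, so the record can be erased. Moreover, a rejected proposal leaves the genotype unchanged, so it cannot be recorded at all.

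We meet the first obstacle by making longer records more numerous, so that entropy drives the walk forward. This is the principle of Bennett's Brownian computer [15]. We meet the second by offering each candidate many times and reading the absence of an acceptance as a rejection, much as one repeats noisy queries [16].

Section III gives the construction, the main result (Theorem 1) and examples. Section IV shows that the repetition is unavoidable and that the starting genotype cannot be arbitrary.

## III. A Theory of Search Times

### A. Landscapes and Encodings

Let $X$ be a finite set with $|X|\ge2$ and let $f:X\to\mathbb R$ be a cost function. As in [7], the *oracle function* is $F(X')=\min_{x\in X'}f(x)$. A *cover-encoding map* is a map $\varphi:Y\to2^X$ whose values cover $X$. The next definition treats oracles and heuristics together.

**Definition 1.** A *probe system* is a finite set $Z\supseteq X$ with a non-empty subset $\psi(z)\subseteq X$ for each $z\in Z$, where $\psi(x)=\{x\}$ for $x\in X$. A *valuation* is a function $g:Z\to\mathbb R$ whose restriction $f$ to $X$ satisfies $g(z)\ge F(\psi(z))$ for all $z$. A *solution* is a global minimum $\hat x\in X$ of $f$.

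The choice $g=F\circ\psi$ is the exact oracle. A general $g$ is a heuristic upper bound of arbitrary quality. For $Z=X$, neither is needed. In all cases the solutions minimize $g$. Throughout we put
$$n=\lceil\log_2|Z|\rceil .$$

**Definition 2.** An *encoding* is a finite graph $(Y,\sim)$ without isolated vertices, together with a surjective labeling $\lambda:Y\to Z$. The cost of $y$ is $g(\lambda(y))$. The landscape is *trap-free* if every genotype has a non-increasing path to a genotype labeled by a solution.

The map $\varphi=\psi\circ\lambda$ is a cover-encoding map whose values are non-empty and include all singletons. These are conditions (Y0) and (Y2) of [7]. A trap-free landscape has no strict local minima in the sense of [7].

In each *step*, the adaptive walk proposes a uniformly random neighbor and accepts it if the cost does not increase. We call such a neighbor *accessible*, and we call an accepted step a *move*. Each move goes to a uniformly random accessible neighbor. Let $T$ be the number of steps until the label is first a solution.

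### B. Search Strategies

**Definition 3.** A *strategy* starts with an incumbent $z_0\in Z$. In round $i$ it draws a candidate $c_i\in Z$ from a distribution determined by the history $(c_1,a_1,\dots,c_{i-1},a_{i-1})$. If $g(c_i)\le g(z_{i-1})$, the answer is $a_i=1$ and $z_i=c_i$. Otherwise $a_i=0$ and $z_i=z_{i-1}$. We write $\tau$ for the first $i$ at which $z_i$ is a solution.

Private random memory adds no power, because it can be removed by conditioning on the history.

**Lemma 1.** For every encoding and every starting genotype there is a strategy such that $\tau$ and $T$ have the same distribution for all $g$.

*Proof.* The strategy keeps a copy of the genotype, draws a uniformly random neighbor, and proposes its label. The answer is the acceptance decision of the walk. ∎

### C. The Transcript Encoding

Fix a strategy and an integer *budget* $1\le R\le16^n$. Put
$$L=9n,\qquad D=(2R+3)L .$$
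For each history $h$, fix a map $\kappa_h:\{0,1\}^L\to Z$ as follows. A candidate that has probability $p$ after $h$ receives $\lfloor p2^L\rfloor$ strings, and the remaining strings are assigned arbitrarily. On a uniform input, $\kappa_h$ reproduces the distribution of the strategy up to total variation distance $|Z|2^{-L}$.

The first part of $Y$ consists of all words of length at most $D$ over the alphabet $\{0,1\}\times\{\text{pass},\text{try}\}$. We call the two components of a letter its *coin* and its *flag*. Two words are adjacent if one arises from the other by appending a letter.

Divide the positions into consecutive segments of length $L$,
$$B_0,A_0,B_1,A_1,\dots,B_R,A_R,B_{R+1}.$$
The $A_i$ are *active*, and the $B_i$ are *buffers* whose content is ignored. For a given word, let $r_i$ be the string of coins in $A_i$. For $i\ge1$, let $a_i=1$ if the part of $A_i$ written so far contains a try-letter, and $a_i=0$ otherwise. Define recursively
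$$c_i=\kappa_{(c_1,a_1,\dots,c_{i-1},a_{i-1})}(r_{i-1}),\qquad
z_i=\begin{cases}c_i&\text{if }a_i=1,\\ z_{i-1}&\text{if }a_i=0.\end{cases}$$
The label of the word is $z_i$, where $A_i$ is the last active segment that it has entered. If there is none, the label is $z_0$. Computing a label thus amounts to replaying at most $R$ rounds on recorded answers, and no cost is evaluated. Two properties are immediate.

- **(W1)** Appending a letter can change the label only if it is the first try-letter of some $A_i$ with $i\ge1$. The label then changes from $z_{i-1}$ to $c_i$.
- **(W2)** The coins in $A_i$ do not affect the label before $A_{i+1}$ is entered.

The second part of $Y$ is a bounded-degree variant of the square encoding of [7]. Fix a surjection $\iota:\{0,1\}^n\to Z$. Let $K$ be the graph whose vertices are the pairs $(u,v)$ of binary words of length at most $n$, at least one of which has length exactly $n$. Two vertices are adjacent if one arises from the other by appending a bit to one component. The label of $(u,v)$ is $\iota(u)$ if $|u|=n$, and $\iota(v)$ otherwise.

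To each word $w$ of length $D$ we attach a private copy of $K$. We identify $w$ with a vertex $(u_w,\varnothing)$ of this copy such that $\iota(u_w)=\lambda(w)$. The result is the *transcript encoding*. Its maximum degree is five, and vertices in the copies of $K$ have degree at most three.

### D. Adaptive Walks

We fix a valuation $g$ and first count moves rather than steps.

**Lemma 2.** Start at a word of length $j$ and let $j<j'\le D$. The expected number of moves needed to reach length $j'$ is at most $3(j'-j)$. The probability of reaching length $j-L$ before length $j'$ is at most $2^{-L}$.

*Proof.* By (W1), a word of length less than $D$ has at least two accessible extensions. It has at most one shorter neighbor. Each move therefore lengthens it with probability at least $2/3$. If $\ell_k$ is the length after $k$ moves, then up to reaching length $j'$ the process $\ell_k-k/3$ is a submartingale and $2^{-\ell_k}$ is a supermartingale. Both claims follow by optional stopping. ∎

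**Lemma 3.** The landscape is trap-free. From any vertex in a copy of $K$, a solution is reached within $21\cdot16^n$ moves in expectation.

*Proof.* Any word can be extended to length $D$ by pass-letters without changing its label. It therefore suffices to consider a vertex $(u,v)$ of $K$. Let $\iota(s)$ be a solution.

If $|u|=n$, erase $v$ bit by bit, write $s$ in its place, and delete the last bit of $u$. If $|u|<n$, erase $u$ and write $s$ in its place. In both cases the label is constant until the last edge, which leads to $\iota(s)$. The path is non-increasing and has length at most $2n+1$.

The walk follows this path with probability at least $3^{-(2n+1)}$. If it has found no solution after $2n+1$ moves, it is in a copy of $K$ or at a word of length at least $D-2n-1$. By Lemma 2 it is back in a copy of $K$ after at most $3(2n+1)$ further moves in expectation. Repeating the attempt gives the bound $4(2n+1)3^{2n+1}\le21\cdot16^n$. ∎

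Now start at any word of length at most $L$. For $0\le i\le R$, let $\rho_i$ be the first time at which the word has length $(2i+3)L$, so that $B_{i+1}$ has just been completed. Let $w_i$ be its prefix of length $(2i+2)L$ at that time. This prefix ends with $A_i$.

For $i\ge1$, *phase* $i$ runs from $\rho_{i-1}$ to $\rho_i$. The prefix $w_{i-1}$ determines $z_{i-1}$ and $c_i$. We call the phase *faithful* if two conditions hold:

- the walk does not visit $w_{i-1}$ during the phase;
- the bit $a_i$ read from $w_i$ equals 1 exactly when $g(c_i)\le g(z_{i-1})$.

**Lemma 4.** The coin string $r_0$ of $w_0$ is uniformly distributed. For $i\ge1$, given the trajectory up to $\rho_{i-1}$, phase $i$ is faithful with probability at least $1-2^{1-L}$. Given in addition that it is faithful, the coin string $r_i$ of $w_i$ is uniformly distributed.

*Proof.* Let $H$ be the tree of words that extend $w_{i-1}$ by at most $3L$ letters, which fill $B_i$, $A_i$ and $B_{i+1}$. Phase $i$ begins at the end of $B_i$. Stop it at the root or at a leaf of $H$, and let $E$ be the event that it stops at a leaf. Lemma 2 gives $\Pr(E^c)\le2^{-L}$. A word in $H$ has label $c_i$ if $a_i=1$, and label $z_{i-1}$ otherwise. There are three cases.

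1. If $g(c_i)>g(z_{i-1})$, no try-letter is ever accepted in $A_i$. Hence $a_i=0$ on $E$.

2. If $g(c_i)=g(z_{i-1})$, all words of $H$ have the same cost. Identify the alphabet with $\mathbb Z_2^2$. Adding a fixed element of $(\mathbb Z_2^2)^L$ to the letters present in $A_i$ is an automorphism of $H$ that fixes the starting word. Given $E$, the final content of $A_i$ is therefore uniform, and $\Pr(a_i=0\mid E)=2^{-L}$.

3. If $g(c_i)<g(z_{i-1})$, the first try-letter in $A_i$ can never be deleted. While there is none, all four extensions are accessible, so each letter appended in $A_i$ is a try-letter with conditional probability $1/2$. On $E$, at least $L$ letters are appended there. Hence $\Pr(E,\,a_i=0)\le2^{-L}$.

This proves the bound on faithfulness.

Next, add a fixed string modulo 2 to the coins present in $A_i$. By (W2), this automorphism of $H$ preserves labels. It also preserves the starting word, the event $E$ and the bit $a_i$. These maps act transitively on the values of $r_i$, which is therefore uniform given faithfulness. The same argument for $A_0$, in the tree of words of length at most $3L$, shows that $r_0$ is uniform. ∎

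We measure the performance of the strategy on $g$ by
$$\Lambda(g)=n\bigl(1+\mathbb E\min\{\tau,R\}\bigr)+16^n\Pr(\tau>R).$$

**Theorem 1.** There is an absolute constant $C$ such that the following holds for every strategy, every budget $R$ and every valuation $g$. The transcript encoding is trap-free, and the adaptive walk started at the empty word satisfies
$$\mathbb E\,T\le C\Lambda(g).$$
In particular, $\mathbb E\,T=O(nR)$ if $\tau\le R$ almost surely. For $R=16^n$, a single encoding satisfies
$$\mathbb E\,T\le3Cn\,\mathbb E\,\tau\qquad\text{for all }g .$$

*Proof.* Trap-freeness is Lemma 3. For the time bound we allow any starting word of length at most $L$, and we couple the walk with a run of the strategy.

Suppose that the first $i-1$ phases were faithful and reproduced the first $i-1$ rounds. By Lemma 4, $r_{i-1}$ is uniform under this condition. Hence $c_i$ can be made equal to the candidate of the strategy, except with probability $|Z|2^{-L}$. Phase $i$ is then faithful except with probability $2^{1-L}$. Each round thus fails with probability at most
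$$\delta=(|Z|+2)2^{-L}\le2\cdot2^{-8n}.$$
If no failure has occurred by round $i$, the label at time $\rho_i$ is the incumbent of the strategy. Therefore
$$\Pr(T>\rho_i)\le\Pr(\tau>i)+i\delta\qquad(0\le i\le R).$$

Let $J$ be the number of moves up to time $T$. By Lemma 2, at most $9L$ moves precede $\rho_0$ in expectation. Each phase takes at most $6L$ moves in conditional expectation, whether or not it is faithful. At time $\rho_R$ the walk is in a copy of $K$, so Lemma 3 applies. Summing, we obtain
$$\mathbb E\,J\le9L+6L\bigl(\mathbb E\min\{\tau,R\}+R^2\delta\bigr)+21\cdot16^n\bigl(\Pr(\tau>R)+R\delta\bigr).$$
Both $R^2\delta$ and $16^nR\delta$ are at most 2. Hence
$$\mathbb E\,J=O(\Lambda(g)).\tag{1}$$
Before time $T$, the current genotype has an accessible neighbor and degree at most five. Thus $\mathbb E\,T\le5\,\mathbb E\,J$.

Finally, let $R=16^n$. If $z_0$ is a solution, then $T=0$. Otherwise $\mathbb E\,\tau\ge1$, and Markov's inequality gives $\Lambda(g)\le3n\,\mathbb E\,\tau$. ∎

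Together with Lemma 1, this determines what encodings can achieve.

**Corollary 1.** Fix a probe system, an initial probe $z_0$ and any class of valuations. Let $Q$ be the infimum over strategies of the worst-case value of $\mathbb E\,\tau$. Let $W$ be the infimum of the worst-case value of $\mathbb E\,T$ over all encodings and starting genotypes labeled $z_0$. Then
$$Q\le W\le3Cn\,Q .$$
The upper bound already holds for trap-free encodings of degree at most five.

### E. Point Mutations and Random Starts

Neither the special graph nor the prescribed start is essential. We use the usual penalty rule for strings that encode nothing: such *infeasible* strings are worse than all feasible ones, and among themselves those with fewer ones are better.

**Theorem 2.** The transcript encoding is an induced subgraph of the hypercube of dimension $N=8(D+4n)=O(nR)$. With all other strings infeasible, the landscape on $\{0,1\}^N$ is trap-free for every $g$. The adaptive walk with single bit flips, started at a uniformly random string, satisfies $\mathbb E\,T=O(N\Lambda(g))$.

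*Proof.* Represent a word $w$ by $e(w)\in\{0,1\}^{4D}$. Each position has four bits, of which one is set to indicate the letter, and none is set if the position is empty. Represent a vertex $(u,v)$ of $K$ in the same way by $e(u,v)\in\{0,1\}^{4n}$. Map the word $w$ to $(e(w),0)$, and map the vertex $(u,v)$ of the copy at $w$ to
$$\bigl(e(w),\;e(u,v)\oplus e(u_w,\varnothing)\bigr).$$
Pad with zeros to length $N$.

Two such strings differ in exactly one bit if and only if the genotypes are adjacent. Indeed, a difference in the first part means that one word extends the other by a letter, and then both second parts vanish. A difference in the second part is an edge within one copy of $K$. Deleting ones leads from any infeasible string to a feasible one, because the zero string is feasible. Trap-freeness now follows from Lemma 3.

Until it first meets a feasible string $y^*$, the walk agrees with the process that accepts exactly the flips from 1 to 0. That process reaches zero within $N(1+\ln N)=O(Nn)$ steps in expectation. It visits at most one string of each weight, so by symmetry it visits a given string of weight $j$ with probability at most $1/\binom Nj$.

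The string $y^*$ is at distance at most one from a string visited by this process. Feasible strings have weight at most $N/8$. A given feasible string of weight $j\ge1$ therefore equals $y^*$ with probability at most
$$\frac1{\binom Nj}+\frac j{\binom N{j-1}}+\frac{N-j}{\binom N{j+1}}=\frac{N+3}{\binom Nj}\le(N+3)8^{-j}.$$
There are $4^j$ words of weight $j$. The other feasible strings number at most $4^{D+n+1}$ and have weight at least $D\ge5L$. Consequently $y^*$ is a word of length at most $L$, except with probability at most $2(N+3)2^{-L}$.

From $y^*$ on, the moves have the same law as in the transcript encoding, and each takes at most $N$ steps in expectation. If $y^*$ is a word of length at most $L$, then (1) applies. Otherwise Lemmas 2 and 3 bound the expected number of moves by $3D+21\cdot16^n$. Since $N$ and $D$ are $O(n16^n)$, this case contributes only $O(n^22^{8n-L})=O(1)$ moves. ∎

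### F. Examples of Fast Encodings

#### 1. Bisection Encoding for Arbitrary Problems

Let $Z$ be the set of nodes of a balanced binary tree with leaf set $X$. Let $\psi(z)$ be the set of leaves below $z$, and let $g$ be the exact oracle. The strategy starts at the root and proposes the left child of the incumbent. If that is rejected, it proposes the right child, which must be accepted. It isolates a solution within $2\lceil\log_2|X|\rceil$ rounds.

**Corollary 2.** For every $X$ there is one encoding of degree at most five that, with the exact oracle, is trap-free and satisfies $\mathbb E\,T=O(\log^2|X|)$ for all cost functions.

Under the same oracle assumption as in [7], eventual success is thus replaced by success in polynomially many steps. This includes the traveling salesman and number partitioning problems.

#### 2. Pair Encoding for the Maximum Matching Problem

Let $Z=X$ be the set of all subsets of $\{1,\dots,m\}$, so that $n=m$. For a graph $G=(V,E)$ with edges numbered $1,\dots,m$, let
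$$f_G(x)=\begin{cases}|V|-2|x|&\text{if }x\text{ is a matching},\\ |V|+1&\text{otherwise.}\end{cases}$$
The strategy starts at $\emptyset$ and proposes all pairs of edges, as in the black-box algorithm for cliques of Droste, Jansen and Wegener [17]. The incumbent never has more than two edges during these rounds, so a pair is accepted exactly when its edges are disjoint.

The answers determine the line graph of $G$. A graph with this labeled line graph can be found in polynomial time [18], and it has the same matchings as $G$. The strategy computes a maximum matching in polynomial time [19] and proposes it. If the recorded answers do not describe a line graph, it proposes $\emptyset$. We may thus take $R=\binom m2+1$.

**Corollary 3.** For each $m\ge2$ there is one trap-free encoding, with labels computable in polynomial time, on which the adaptive walk finds a maximum matching of every graph with $m$ edges in $O(m^3)$ expected steps. On bit strings of length $O(m^3)$, with single bit flips and a uniformly random start, $O(m^6)$ expected steps suffice.

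No oracle is used, and the graph enters only through the acceptance or rejection of proposals.

#### 3. Pair Encoding for the Maximum Clique Problem

Let $X=2^V$, with cost $|V\setminus x|$ for cliques and $|V|+1$ for other sets. Proposing all pairs of nodes reveals the graph, after which the strategy proposes a maximum clique. The walk therefore needs $O(|V|^3)$ expected steps. This bounds only the number of steps, since computing the last label requires solving the recorded instance.

#### 4. Threshold Encoding for Black-Box Algorithms

Algorithms such as simulated annealing use cost values and accept worse points. They are covered by a heuristic that evaluates $f$ twice. Suppose that $f$ takes values in $\Theta=\{0,\dots,2^b-1\}$. Add to $X$ the probes $(x,x',\theta)\in X\times X\times\Theta$, with $\psi(x,x',\theta)=\{x\}$ and
$$g(x,x',\theta)=\begin{cases}f(x)&\text{if }f(x')\le\theta,\\ 2^b&\text{otherwise.}\end{cases}$$
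Take any black-box algorithm with a fixed first point $z_0$, and let $x$ be the best point it has evaluated so far. The strategy keeps the cost of its incumbent at $f(x)$. When the algorithm asks for $f(x')$, the strategy finds this value in $b$ rounds by bisection on $\theta$, and then proposes $x'$.

Suppose that the algorithm first evaluates an optimum after $Q_f$ evaluations in expectation. Then Theorem 1 gives a trap-free encoding with
$$\mathbb E\,T=O\bigl(b\,(b+\log|X|)\,Q_f\bigr)\qquad\text{for all }f .$$

## IV. Limits of Encoding

### A. The Logarithmic Factor

The factor $n$ in Theorem 1 is the price of not noticing rejections. It is necessary even for encodings of unbounded size and degree.

**Theorem 3.** Let $m\ge4$ and $m\le t\le2^{m/2}$ be integers. There are a set $Z=X$ with $m\le n\le m+2$, a point $x_0$ and a class of cost functions with the following properties. A deterministic strategy started at $x_0$ always needs at most $3t$ rounds. For every encoding and every starting genotype labeled $x_0$, some cost function in the class has $\mathbb E\,T>tm/8$.

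*Proof.* Let $X$ consist of $x_0$, of *tests* $v_{i,j}$ with $1\le i\le t$ and $0\le j\le m$, and of *targets* $u_s$ with $s\in\{0,1\}^m$. Then $2^m\le|X|\le2^{m+2}$. The default costs are 2 for $x_0$, 3 for tests and 1 for targets. The class consists of the following modifications.

- The function $f_*$ gives cost 0 to $u_{0\dots0}$.
- The function $f_{i,s}$ gives cost 0 to $u_s$. It gives cost 2 to $v_{i,0}$ and to each $v_{i,j}$ with $j\ge1$ and $s_j=1$.

The strategy proposes $v_{1,0},\dots,v_{t,0}$. If all are rejected, it proposes $u_{0\dots0}$. If $v_{i,0}$ is accepted, it reads $s$ from the answers to $v_{i,1},\dots,v_{i,m}$ and proposes $u_s$. This takes at most $t+m+1\le3t$ rounds.

Fix an encoding and a start, and let $W$ be the largest value of $\mathbb E\,T$ in the class. We may assume $W<\infty$. For a genotype $y$ labeled $x_0$, let $\alpha(y)$ be the fraction of its neighbors labeled by $x_0$ or by a target. Let $\beta_i(y)$ be the fraction labeled by some $v_{i,j}$.

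Under $f_*$, let $\gamma=(y_0,\dots,y_k)$ be the sequence of moves up to the first genotype labeled by a target. All earlier genotypes are labeled $x_0$, and the expected waiting time at $y_l$ is $1/\alpha(y_l)$. Put
$$h_i(\gamma)=\sum_{l<k}\frac{\beta_i(y_l)}{\alpha(y_l)} .$$
Since $\sum_i\beta_i\le1$, we have $\sum_i\mathbb E_*h_i\le W$. Choose $i$ with $\mathbb E_*h_i\le W/t$.

Under $f_{i,s}$, the accessible fraction of the neighbors of $y_l$ is at most $\alpha(y_l)+\beta_i(y_l)$. For every $s$, therefore,
$$\Pr\nolimits_{i,s}(\gamma)\ge\Pr\nolimits_*(\gamma)\prod_{l<k}\frac{\alpha(y_l)}{\alpha(y_l)+\beta_i(y_l)}\ge\Pr\nolimits_*(\gamma)\,e^{-h_i(\gamma)} .$$
From $y_k$ until it meets the label $u_s$, the walk under $f_{i,s}$ accepts exactly the neighbors labeled by targets. This rule does not depend on $s$, and each step reveals at most one new target. Averaged over $s$, the remaining expected time is thus at least $(2^m-1)/2$.

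Summing over $\gamma$ and applying Jensen's inequality gives
$$W\ge e^{-W/t}\,\frac{2^m-1}{2}\ge e^{-W/t}\,2^{m-2}.$$
If $W\le tm/8$, it follows that $2^{m/2}e^{-m/8}\le m/2$. This is false, because $2^{m/2}e^{-m/8}>e^{m/5}\ge em/5>m/2$. ∎

### B. Unfavorable Starting Points

Trap-freeness holds for every start, whereas our time bounds concern a prescribed or a random one. We now show that this difference is unavoidable, using a standard bottleneck estimate.

For a set $S$ of genotypes, let $\operatorname{vol}(S)$ be the sum of their degrees $d_y$. Let $\operatorname{cut}(S)$ be the number of edges that lead from $S$ to an accessible neighbor outside $S$.

**Lemma 5.** If $S$ is non-empty and all its members have the same cost, then from some $y\in S$ the expected time to leave $S$ is at least $\operatorname{vol}(S)/\operatorname{cut}(S)$.

*Proof.* Let $h(y)$ be the expected exit time, which we may assume to be finite. With the transition probabilities $\pi$,
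$$h(y)=1+\sum_{y'\in S}\pi_{y\to y'}\,h(y').$$
The products $d_y\pi_{y\to y'}$ are symmetric on $S$. Multiplying by $d_y$ and summing over $S$ gives $\operatorname{vol}(S)=\sum_{y\in S}h(y)\,k_y$, where $k_y$ counts the accessible neighbors of $y$ outside $S$. Finally, $\sum_yk_y=\operatorname{cut}(S)$. ∎

For matchings we use a chain of cycles, of a kind familiar from work on sampling [20]. The graph $G_\ell$ consists of $\ell$ squares $p_iq_ip_i'q_i'$, with nodes listed in cyclic order, two further nodes $q_0$ and $p_{\ell+1}$, and the *links* $q_ip_{i+1}$ for $0\le i\le\ell$. It has $\nu=4\ell+2$ nodes and $m=5\ell+1$ edges. Each link separates two parts of odd order. Hence the unique perfect matching consists of all links and all edges $p_i'q_i'$.

The *sparse subgraph encoding* of [7] has as genotypes the edge sets of maximum degree at most two. Adjacent sets differ in one edge. The cost of a set is the number of nodes missed by its largest matching.

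**Theorem 4.** Let costs be given by the exact oracle, and let $T$ be the first time at which $\varphi(y)$ is an optimal singleton.

(a) For every cover-encoding map of $X$ and every adjacency relation, some cost function and some start have $\mathbb E\,T\ge\sqrt{|X|}-1$.

(b) Let $4\mid\ell$, and consider any cover-encoding map of the subsets of $\{1,\dots,m\}$ with $|\varphi(y)|\le k$, with any adjacency relation. For the cost function $f_{G_\ell}$, some numbering of the edges and some start have $\mathbb E\,T\ge2^{\ell/4}/(4k^2\nu^2)$.

(c) The sparse subgraph encoding of $G_\ell$ has a start with $\mathbb E\,T\ge(7/5)^\ell/m$.

Parts (a) and (b) remain true in the presence of penalized infeasible genotypes.

*Proof.* Edges to infeasible genotypes contribute to degrees but never to the cuts below. We therefore let $Y$ denote the set of feasible genotypes.

(a) Choose $x$ such that $I=\{y:\varphi(y)=\{x\}\}$ has volume at most $\operatorname{vol}(Y)/|X|$. Let $f(x)=0$ and $f=1$ elsewhere, and put $U=\{y:x\in\varphi(y)\}$.

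If $\operatorname{vol}(U)\le\operatorname{vol}(Y)/\sqrt{|X|}$, take $S=Y\setminus U$, whose cut is at most $\operatorname{vol}(U)$. Otherwise take $S=U\setminus I$, whose cut is at most $\operatorname{vol}(I)$. In both cases $\operatorname{vol}(S)/\operatorname{cut}(S)\ge\sqrt{|X|}-1$, and Lemma 5 applies.

(b) A matching with $2\ell$ edges misses two nodes, and by parity these determine which links it uses. Each square then has at most one completion, unless all four of its nodes remain, in which case it has two. In that case the link to its left is unused. Counting the perfect matching as well, we find for $j\le\ell$ that
$$\#\{\text{matchings with at least }2\ell\text{ edges and at least }j\text{ links}\}\le\tbinom\nu2 2^{\ell+1-j}+1\le\nu^22^{\ell-j}.\tag{2}$$
Let $\mathcal P$ be the set of matchings with $2\ell$ edges and fewer than $\ell/2$ links. Let $\mathcal Q$ be the set of all other matchings with at least $2\ell$ edges. Matchings without links show that $|\mathcal P|\ge2^\ell$, and (2) gives $|\mathcal Q|\le\nu^22^{\ell/2}$.

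Number the edges uniformly at random, and fix $x,x'\subseteq\{1,\dots,m\}$ with $|x|=2\ell$. The probability $\xi=\Pr(x\in\mathcal P)$ does not depend on $x$. We claim that
$$\Pr(x'\in\mathcal Q\mid x\in\mathcal P)\le\varepsilon:=2\nu^22^{-\ell/4}.\tag{3}$$
Given $x\in\mathcal P$, the matching $x$ is uniform in $\mathcal P$. By (2), it has at least $\ell/4$ links with probability at most $\varepsilon/2$.

If it has fewer, then $x'\in\mathcal Q$ requires that $d=|x'\setminus x|$ satisfy $\ell/4\le d\le2\ell+1$. Given the matching $x$, the edge set $x'\setminus x$ is uniform among $\binom{3\ell+1}d\ge12^{\ell/4}\ge2^{3\ell/4}$ possibilities. At most $|\mathcal Q|$ of these are compatible with $x'\in\mathcal Q$. This contributes at most $\varepsilon/2$ and proves (3).

Let $S$ be the set of genotypes whose cover meets $\mathcal P$ and avoids $\mathcal Q$. All of them have cost 2, and the cover of any accessible neighbor outside $S$ meets $\mathcal Q$. Let $Y'\ne\emptyset$ be the set of genotypes whose cover contains a set of size $2\ell$. By (3) and union bounds,
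$$\mathbb E\operatorname{vol}(S)\ge\xi(1-k\varepsilon)\operatorname{vol}(Y'),\qquad
\mathbb E\operatorname{cut}(S)\le k^2\varepsilon\,\xi\operatorname{vol}(Y').$$
If $k\varepsilon\le1/2$, some numbering has $S\ne\emptyset$ and $\operatorname{vol}(S)/\operatorname{cut}(S)\ge1/(2k^2\varepsilon)$, so Lemma 5 gives the claim. If $k\varepsilon>1/2$, the claimed bound is less than one and holds trivially.

(c) Let $S$ be the set of sparse subgraphs whose largest matching has $2\ell$ edges. Seven edge sets of a square contain a perfect matching of that square. Subgraphs without links therefore show that $\operatorname{vol}(S)\ge7^\ell$.

A sparse subgraph that contains the perfect matching of $G_\ell$ has at most one further edge at each $p_i$ and $q_i$. This leaves five choices per square. There are thus $5^\ell$ such subgraphs, each with at most $m$ neighbors. Hence $\operatorname{cut}(S)\le m5^\ell$, and Lemma 5 applies. ∎

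## V. Discussion and Conclusions

We have shown that trap-free encodings can be made as fast as any strategy that receives the same accept-or-reject information, up to a factor $O(\log|Z|)$ that is best possible. The existence theorem of [7] thereby acquires a time bound, and it holds for arbitrary heuristics as well as for the exact oracle. For maximum matching, a polynomial bound on all graphs is achieved by an encoding that does not know the graph. The absence of traps alone gives no such guarantee, as the sparse subgraph encoding shows for unfavorable starts.

Corollary 1 also answers the question about the accuracy of heuristics when the genotype space may be chosen freely. No accuracy beyond correctness on single configurations is needed to avoid traps. When $\log|Z|$ is polynomial, a heuristic admits an encoding with polynomially many expected steps exactly when some strategy can use it to finish in polynomially many expected rounds. For a prescribed encoding, such as the prepartition encoding of [4], the question remains open.

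Our encodings are designed around a strategy, and their genotype length grows with its budget. They show what reversible mutation and selection can achieve in principle, and we make no claim about practical performance. It remains to be seen whether much shorter genotypes suffice, and whether natural genotype-phenotype maps direct neutral drift in a comparable way.
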